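\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\faut}{\mathfrak{aut}}
\newcommand{\fder}{\mathfrak{der}}
\newcommand{\fhei}{\mathfrak{hei}}
\newcommand{\fvect}{\mathfrak{vect}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
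\newtheorem{Lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducible linear Lie superalgebras]{Irreducible linear Lie
superalgebras: a short proof and a correction of Shchepochkina's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B05, 17B10, 17A70}
\keywords{Maximal subalgebra, Lie superalgebra, cubic Dirac operator}

\begin{abstract}
Shchepochkina's theorem places every irreducible linear Lie superalgebra
that is not almost simple modulo its center in a superalgebra of one of
four types. We give a short proof, in which Wedderburn's theory replaces
the structure theory of semi-simple Lie superalgebras. The proof shows
that the original statement omits exactly one series, constructed from the
cubic Dirac operator.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The results of Dynkin and Shchepochkina}
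An irreducible complex linear Lie algebra which is not simple modulo its
center preserves a decomposition of the space into a tensor product. This
is the starting point of Dynkin's description \cite{D} of the maximal
subalgebras of the classical Lie algebras.

The super version is the Main Theorem of Shchepochkina's paper \cite{Sh}.
It lists four types of ambient superalgebras. Two come from tensor
products, the third is the normalizer of a Grassmann algebra, and the
fourth is the normalizer of a Heisenberg superalgebra. Heading $1^\circ$
of the theorem deals with subalgebras of $\fgl(V)$, heading $2^\circ$ with
those of $\fq(V)$, and heading $3^\circ$ with those that preserve a
bilinear form.

\subsection{The result of this paper}
Our aim is a simple and complete proof of this theorem. One amendment is
unavoidable: \emph{headings $1^\circ$ and $2^\circ$ are false as printed}.
To a simple Lie algebra $\fs$ and an irreducible $\fs$-module $L$ there
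corresponds a linear Lie superalgebra $\fd(\fs,L)$ which satisfies the
hypotheses but violates the conclusion of one of these two headings. For
instance, $\fd(\fsl(3),\C)$ is a $9|9$-dimensional subalgebra of
$\fgl(8|8)$ that lies in none of the four types.

We prove that there are no other exceptions. For every other Lie
superalgebra we obtain all the conclusions of \cite{Sh} under the
hypotheses of \cite{Sh}, and heading $3^\circ$ needs no change at all.

The series is lost in \cite{Sh} in the treatment of central extensions of
$\fs\otimes\Lambda(n)$. A cocycle is shown there to vanish with the help
of the equality $[\fs_\od,\fs_\od]=\fs_\ev$ (Lemma 4.7.3 of that paper).
This equality fails when $\fs$ is a Lie algebra, and for $n=1$ the cocycle
given by the Killing form survives.

\subsection{Comparison with the earlier proof}
The only earlier argument known to us is that of \cite{Sh}. It rests on
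a super version of Dixmier's theorem on induced modules and on an analysis
of isotypic modules, both with proofs omitted; on the representation
theory of solvable Lie superalgebras; on Kac's description of semi-simple
Lie superalgebras \cite{K}, that is, on the super version \cite{C2} of
Block's theorem \cite{B}; and on calculations with cocycles.

None of these is used here. We take one minimal non-scalar ideal and look
at the \emph{associative} superalgebra $A$ it generates. There are three
cases.

1) $A$ is not simple. Then its supercenter is a Grassmann algebra.

2) $A$ is simple and smaller than the associative superalgebra generated
by the whole Lie superalgebra. Then it is a tensor factor of the latter.

3) These two associative superalgebras coincide. Then the ideal is
determined by the Jacobi identity and the fact that a commutator has zero
trace.

Apart from textbook facts on simple Lie algebras, we need only the
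Poincar\'e--Birkhoff--Witt theorem and the Wedderburn theory recalled in
sec.~\ref{simple}.

The Main Theorem is formulated in \S1. The first two cases are treated in
\S2, and the additional series in \S3. In \S4 we treat the third case and
finish the proof.

\subsection{Related results}
The four types, and the plan of restricting the module to an ideal, are
from \cite{Sh}. The case division follows the pattern familiar from
Clifford theory and Aschbacher's theorem \cite{A}. Passing to the stable
power of an ideal is a device from the theory of differentiably simple
algebras, cf.\ \cite{B}, and the dimension estimate in Lemma~\ref{grass}
is the usual embedding into a coinduced module, cf.\ \cite{Bl}. For
maximal subalgebras of associative superalgebras, with or without a
superinvolution, see \cite{ELS}.

The superalgebras $\fd(\fs,L)$ are not new in themselves. Their relations
are those of the cubic Dirac operator of Kac and Todorov \cite{KT},
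Kostant \cite{Ko}, and Alekseev and Meinrenken \cite{AM}. The irreducible
modules over central extensions of $\fs\otimes\Lambda(n)$ were found by
Cheng \cite{C1}, see also \cite{CCS}; the quotient $\fd(\fs,L)/\C$ is
studied in \cite{CC}. We have not seen it observed that they are
exceptions to the theorem of \cite{Sh}. For recent work that builds on
\cite{Sh}, see \cite{LS}.

\section{Notation, background and main statement}

\subsection{Basics}
All spaces are complex and finite dimensional. Subspaces, ideals and
modules are $\mathbb Z/2$-graded, and the words ``simple'' and
``irreducible'' are understood accordingly. Formulas are written for
homogeneous elements; $p$ is the parity, $[\cdot,\cdot]$ is the
supercommutator, and $\dim V$ is the total dimension. The change of parity
$\Pi$ does not affect $\fgl(V)$, so we identify $V$ with $\Pi V$ when
describing subalgebras of $\fgl(V)$.

Associative subalgebras of $\End(V)$ contain $1$. The scalar operators are
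denoted by $\C$, and the associative subalgebra generated by a set $X$ by
$\langle X\rangle$. We say that $\fg$ \emph{normalizes} a subspace
$P\subset\End(V)$ if $[\fg,P]\subset P$. We write $\fii\rtimes\fa$ for a
semi-direct sum with ideal $\fii$. For an odd operator $J$ with $J^2=-1$,
its supercentralizer is denoted by $C(J)$, or by $\fq(V)$ when regarded as
a Lie superalgebra.

The symbol $\tr$ stands for the \emph{ordinary} trace. Thus
\begin{equation}\label{trace}
\tr[x,y]=0\quad\text{if $x$ or $y$ is even.}
\end{equation}
In particular, such a bracket vanishes whenever it is a scalar.

\subsection{Simple associative superalgebras}\label{simple}
We use the following standard facts, see \cite{W} and \cite[Ch.~3]{CW}.

(S1) An irreducible associative subalgebra of $\End(V)$ is either
$\End(V)$ (\emph{type $G$}) or $C(J)$ for some $J$ (\emph{type $Q$}).
These are precisely the simple associative superalgebras. Their
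supercenter is $\C$, and each of their modules is a direct sum of copies
of $V$ and $\Pi V$.

(S2) The tensor product of two simple superalgebras is simple. It is of
type $G$ if the factors have the same type, and of type $Q$ otherwise. Its
irreducible module is the product $V_1\otimes V_2$ of the irreducible
modules, unless both factors are of type $Q$, in which case it is one half
of this product.

(S3) Let $W$ be an odd $r$-dimensional space with a non-degenerate
symmetric form. The Clifford superalgebra $\Cl(W)$, with relations
$[u,v]=(u,v)$, is simple. It is of type $G$ for $r$ even and of type $Q$
for $r$ odd.

Let $P$ be a bimodule over a simple superalgebra $S$, and let $P^S$ be the
space of its elements that supercommute with $S$. By (S1) and (S2) applied
to $S\otimes S^{\mathrm{op}}$, the bimodule $P$ is a direct sum of copies
of $S$ and $\Pi S$. Hence multiplication gives an isomorphism
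\begin{equation}\label{bimod}
S\otimes P^S\cong P.
\end{equation}
In particular, if $S\subset E$ are both simple, then $E=S\otimes S'$,
where $S'=E^S$. The supercentralizer $S'$ is simple, since an ideal
$I$ of $S'$ yields the ideal $S\otimes I$ of $E$.

\subsection{Bilinear forms}\label{forms}
By a \emph{form} $\omega$ on $V$ we mean a non-degenerate homogeneous
bilinear form such that $\omega(u,v)=\pm(-1)^{p(u)p(v)}\omega(v,u)$. Define
the adjoint operator by $\omega(Xu,v)=(-1)^{p(X)p(u)}\omega(u,X^*v)$. Then
\[
(XY)^*=(-1)^{p(X)p(Y)}Y^*X^*,\qquad X^{**}=X,
\]
and $\faut(\omega)=\{X\mid X^*=-X\}$. Conversely, every even linear
operation on $\End(V)$ with these two properties comes from a form, unique
up to a factor: it makes the dual of $V$ an $\End(V)$-module, and (S1)
applies. The product of two forms is
\[
(\omega_1\otimes\omega_2)(u_1\otimes u_2,v_1\otimes v_2)
=(-1)^{p(u_2)p(v_1)}\omega_1(u_1,v_1)\,\omega_2(u_2,v_2).
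\]
For this form, $(X\otimes Y)^*=X^*\otimes Y^*$.

\subsection{Tensor products, densities, Heisenberg superalgebras}
Let $\fg_i$ be a Lie subsuperalgebra of $\fgl(V_i)$ or of $\fq(V_i)$. Then
$\fg_1\odot\fg_2$ denotes the image of $\fg_1\oplus\fg_2$ in the module
described in (S2).

Let $\Lambda(n)$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and let
$\fvect(0|n)=\fder\,\Lambda(n)$. Set $\omega_{1/2}(f,g)=\int fg$, where
$\int$ takes the coefficient of $\xi_1\cdots\xi_n$. The operators of
multiplication are self-adjoint for this form. For $D=\sum f_i\partial_i$,
set $\Div D=\sum(-1)^{p(f_i)}\partial_if_i$. Integration by parts shows
that $T^{1/2}(D)=D+\frac12\Div D$ lies in $\faut(\omega_{1/2})$.

In the notation of (S3), $\fhei(0|r)=\C\oplus W$. The elements $uv-vu$,
where $u,v\in W$, span a copy of $\fo(r)$ whose adjoint action on $W$ is
the standard one. We regard $\fhei(0|r)\rtimes\fo(r)$ as acting in the
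irreducible $\Cl(W)$-module.

\subsection{Dirac superalgebras}\label{dirac}
Let $\fs$ be a simple Lie algebra with a non-degenerate invariant
symmetric form and an orthonormal basis $e_i$. Let
$\rho\colon\fs\to\fgl(L)$ be an irreducible representation, possibly
trivial, in an even space. Let $\bar\fs=\{\bar x\mid x\in\fs\}$ be an odd
copy of $\fs$. In $\Cl(\bar\fs)\otimes\End(L)$, set
\begin{gather*}
\gamma(x)=\tfrac12\sum_i\overline{[x,e_i]}\,\bar e_i,\qquad
\hat x=\gamma(x)+\rho(x),\\
\cD=\sum_i\bar e_i\bigl(\rho(e_i)+\tfrac13\gamma(e_i)\bigr).
\end{gather*}
By Lemma~\ref{rel} below,
\[
\fd(\fs,L)=\C\oplus\bar\fs\oplus\hat\fs\oplus\C\cD
\]
is a Lie superalgebra. We regard it as acting in the irreducible module
$V$ over $\Cl(\bar\fs)\otimes\End(L)$. Rescaling the form only rescales
$\bar x$ and $\cD$.

\subsection{Almost simplicity}
A Lie superalgebra $\fg$ is \emph{almost simple} if
$\fs\subset\fg\subset\fder\,\fs$ for some simple Lie superalgebra $\fs$
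(which may be a Lie algebra). In this case $\fg$ has zero center, and
$\fs$ is its only minimal ideal.

In the theorem below, the decompositions are nontrivial: $\dim V_i>1$ in
the products $\odot$, and $n\geq1$. (The factor $\fq(1)$ is allowed, as it
is in \cite{Sh}.) Without this convention there would be nothing to prove,
since $\fgl(V)=\fgl(V)\odot\fgl(1)$.

\begin{Theorem}[Main Theorem]
Let $\dim V>1$, and let $\fg\subset\fgl(V)$ be an irreducible Lie
superalgebra. Suppose that $\fg$ is not almost simple and is not a central
extension of an almost simple Lie superalgebra.

\noindent$1^\circ$ Either $\fg=\fd(\fs,L)$ with $\dim\fs$ even, or $\fg$
lies in one of

$1)$ $\fgl(V_1)\odot\fgl(V_2)$;

$2)$ $\fq(V_1)\odot\fq(V_2)$;

$3)$ $\fgl(V_1)\otimes\Lambda(n)\rtimes\fvect(0|n)$;

$4)$ $\fhei(0|2n)\rtimes\fo(2n)$.

\noindent$2^\circ$ If $\fg\subset\fq(V)=C(J)$, then either
$\fg=\fd(\fs,L)$ with $\dim\fs$ odd, or $\fg$ lies in one of

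$1\fq)$ $\fq(V_1)\odot\fgl(V_2)$;

$3\fq)$ $\fq(V_1)\otimes\Lambda(n)\rtimes\fvect(0|n)$;

$4\fq)$ $\fhei(0|2n-1)\rtimes\fo(2n-1)$.

\noindent In $1\fq)$ and $3\fq)$ we have $J=J_1\otimes1$ and
$\fq(V_1)=C(J_1)$.

\noindent$3^\circ$ If $\fg\subset\faut(\omega)$ for a form $\omega$, then
$\fg$ lies in one of

$1\omega)$ $\faut(\omega_1)\odot\faut(\omega_2)$, where
$\omega=\omega_1\otimes\omega_2$;

$3\omega)$ $\faut(\omega_1)\otimes\Lambda(n)\rtimes T^{1/2}(\fvect(0|n))$,
where $\omega=\omega_1\otimes\omega_{1/2}$.
\end{Theorem}

Theorem~\ref{sharp} shows that no $\fd(\fs,L)$ can be dropped from this
statement.

\section{Associative superalgebras normalized by $\fg$}

In this section $\fg\subset\fgl(V)$ is any irreducible Lie superalgebra.

\begin{Lemma}\label{primary}
Let $\fg$ normalize an associative subalgebra $A\subset\End(V)$. Then $A$
has a nilpotent ideal $N$ with the following properties.

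{\em 1)} $A/N$ is simple.

{\em 2)} No nonzero subspace of $N$ is normalized by $\fg$.

{\em 3)} If $A$ is not simple, its supercenter is larger than $\C$.

{\em 4)} If $A$ is supercommutative, then $A=\C\oplus N$, and $N$ consists
of the traceless elements of $A$.
\end{Lemma}

\begin{proof}
Let $N$ be the annihilator of an irreducible quotient of the $A$-module
$V$. Then $NV\neq V$, and 1) follows from (S1). If $\fg$ normalizes
$P\subset N$, then $PV$ is a proper $\fg$-submodule of $V$, so $P=0$. This
proves 2).

By the Leibniz rule, $[\fg,N^{k+1}]\subset N^k$. So the stable power of
$N$ is normalized by $\fg$, and vanishes by 2). Thus $N$ is nilpotent.

If $N\neq0$, its last nonzero power is an $A/N$-bimodule. By
\eqref{bimod}, it contains a nonzero element that supercommutes with $A$.
This element is nilpotent, hence not a scalar, which proves 3). Finally,
a simple supercommutative superalgebra is $\C$ by (S1), and nilpotent
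operators are traceless. This gives 4).
\end{proof}

\begin{Lemma}\label{grass}
Let $\fg$ normalize a supercommutative subalgebra $B\neq\C$ of $\End(V)$.

{\em 1)} We have $V=V_1\otimes\Lambda(n)$ and $B=1\otimes\Lambda(n)$ with
$1\leq n\leq\dim\fg_\od$, and $\fg$ lies in a superalgebra of type $3)$.

{\em 2)} If $\fg$ and $B$ lie in $C(J)$, then $\fg$ lies in a superalgebra
of type $3\fq)$.

{\em 3)} If $\fg\subset\faut(\omega)$ and $B^*=B$, then $\fg$ lies in a
superalgebra of type $3\omega)$.
\end{Lemma}

\begin{proof}
1) Write $B=\C\oplus N$ by Lemma~\ref{primary}, and let
$\varepsilon=\tr/\dim V$ be the projection $B\to\C$. By \eqref{trace}, the
subalgebra $\fh=\{x\in\fg\mid[x,N]\subset N\}$ contains $\fg_\ev$. Choose
odd elements $x_1,\dots,x_n$ that form a basis of $\fg$ modulo $\fh$. The
functionals $\varepsilon([x_i,\cdot\,])$ on $N$ are odd and linearly
independent, so there are odd $\xi_j\in N$ with
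$\varepsilon([x_i,\xi_j])=\delta_{ij}$.

Suppose that $b\in B$ is killed by the $2^n$ functionals
$\varepsilon\circ\ad x_{i_1}\circ\dots\circ\ad x_{i_k}$, where $k\geq0$
and $i_1<\dots<i_k$. We have $U(\fg)=\sum U(\fh)x_{i_1}\cdots x_{i_k}$ by
the Poincar\'e--Birkhoff--Witt theorem. So the $\fg$-module generated by
$b$ lies in $N$, and $b=0$ by Lemma~\ref{primary}. Therefore
$\dim B\leq2^n$; in particular, $n\geq1$.

Set $t=\xi_1\cdots\xi_n$. For $v\in V$ the Leibniz rule gives
\[
x_i\,\xi_i\cdots\xi_nv\equiv\xi_{i+1}\cdots\xi_nv\pmod{N^{n-i+1}V}.
\]
Since $x_iN^kV\subset N^{k-1}V$, we obtain by induction
\begin{equation}\label{top}
x_n\cdots x_1\,tv\equiv v\pmod{NV}.
\end{equation}
Let $V_1$ be any complement to $NV$ in $V$. Consider the homomorphism of
$\Lambda(n)$-modules
\[
V_1\otimes\Lambda(n)\longrightarrow V,\qquad
v\otimes f\longmapsto(-1)^{p(v)p(f)}f(\xi)v.
\]
By \eqref{top} it is injective on $V_1\otimes t$. Every nonzero submodule
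meets $V_1\otimes t$, so the map is injective. Hence $\Lambda(n)$ embeds
in $B$, and $B=\Lambda(n)$ by the dimension estimate. The image of the map
is then $BV_1$, which is $V$ because $N$ is nilpotent.

For $X\in\fg$, the restriction of $\ad X$ to $B$ is some
$D\in\fvect(0|n)$. The operator $X-1\otimes D$ supercommutes with $B$, so
it lies in $\fgl(V_1)\otimes\Lambda(n)$.

2) The space $NV$ is $J$-invariant. Take $V_1=U\oplus JU$, where $U$ is a
complement to $(NV)_\ev$ in $V_\ev$. Then $J=J_1\otimes1$. Both $X$ and
$1\otimes D$ supercommute with $J$, so their difference lies in
$\fq(V_1)\otimes\Lambda(n)$.

3) As $N$ is the only maximal ideal of $B$, we have $N^*=N$. For
$X\in\fg$ we have $[X,b]^*=[X,b^*]$. So $\{b-b^*\mid b\in B\}$ is a
subspace of $N$ normalized by $\fg$. By Lemma~\ref{primary}, $b^*=b$ for
all $b\in B$.

In particular, $NV$ is orthogonal to $tV=V_1\otimes t$. It follows that
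\[
\omega_1(u,v)=\omega(u\otimes1,v\otimes t)
\]
is non-degenerate on $V_1$. Since $t^*=t$, it has the same symmetry as
$\omega$. The form $\omega'=\omega_1\otimes\omega_{1/2}$ then has the same
parity and symmetry as $\omega$, and the elements of $B$ are self-adjoint
for it too.

Define $K$ by $\omega(u,v)=\omega'(u,Kv)$. Then $K$ is even, commutes with
$B$, and is self-adjoint for $\omega'$. The two forms agree on
$V\times tV$, so $t(K-1)=(K-1)t=0$. Hence $(K-1)V\subset NV$, and $K-1$ is
nilpotent. The binomial series gives a square root $R$ of $K$ which is a
polynomial in $K$, and $\omega(u,v)=\omega'(Ru,Rv)$. Changing the
identification $V=V_1\otimes\Lambda(n)$ by the $B$-linear automorphism
$R$, we may assume that $\omega=\omega'$.

Now, for $X$ and $D$ as in 1), the operator $X-1\otimes T^{1/2}(D)$ is a
skew-adjoint element of $\fgl(V_1)\otimes\Lambda(n)$. Since
$(Y\otimes f)^*=Y^*\otimes f$, it lies in
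$\faut(\omega_1)\otimes\Lambda(n)$.
\end{proof}

\begin{Lemma}\label{tensor}
Let $\fg$ normalize a simple subalgebra $A$ of $E=\langle\fg\rangle$, with
$\C\neq A\neq E$.

{\em 1)} If $E=\End(V)$, then $\fg$ lies in a superalgebra of type $1)$ or
$2)$.

{\em 2)} If $E=C(J)$, then $\fg$ lies in a superalgebra of type $1\fq)$.

{\em 3)} If $\fg\subset\faut(\omega)$ and $A^*=A$, then $\fg$ lies in a
superalgebra of type $1\omega)$.
\end{Lemma}

\begin{proof}
By \eqref{bimod}, $E=A\otimes A'$ with $A'$ simple and $A'\neq\C$. Choose
a homogeneous basis $b_0=1,b_1,\dots$ of $A'$, and write $X\in\fg$ as
$\sum a_ib_i$ with $a_i\in A$. For every $a\in A$, the element
$[a,X]=\sum[a,a_i]b_i$ lies in $A$. So each $a_i$ with $i>0$ is in the
supercenter of $A$, and is a scalar. Thus
\[
\fg\subset A+A'.
\]

Now 1) and 2) follow from (S2). In 2), the factors are $C(J_1)$ and
$\End(V_2)$. The operator $J$ supercommutes with both, so it is a multiple
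of $J_1\otimes1$, and we may rescale $J_1$.

In 3), both $A$ and $A'$ are stable under $*$, and neither is of type $Q$.
Indeed, in a superalgebra of type $Q$ the odd elements that commute with
the even part form a line $\C\theta$ with $\theta^2=1$. We would have
$\theta^*=\pm\theta$, and so $1=(\theta\theta)^*=-\theta^*\theta^*=-1$.
Hence $A=\End(V_1)$, $A'=\End(V_2)$ and $V=V_1\otimes V_2$. By
sec.~\ref{forms}, the restrictions of $*$ to $A$ and $A'$ come from forms
$\omega_1$ and $\omega_2$, and $\omega=\omega_1\otimes\omega_2$ after
rescaling. If $X=a+a'\in\fg$, then
$X=\frac12(a-a^*)+\frac12(a'-a'^*)$, which lies in
$\faut(\omega_1)\odot\faut(\omega_2)$.
\end{proof}

\section{Irreducible subalgebras of Dirac form}

We keep the notation of sec.~\ref{dirac} and set
$E=\Cl(\bar\fs)\otimes\End(L)$. By (S1), the elements of $\bar\fs$ and
$\hat\fs$ generate $E$. The next lemma is well known, see \cite{AM}; we
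include the verification.

\begin{Lemma}\label{rel}
For $x,y\in\fs$ we have $[\gamma(x),\bar y]=\overline{[x,y]}$ and
\[
[\hat x,\bar y]=\overline{[x,y]},\quad
[\hat x,\hat y]=\widehat{[x,y]},\quad
[\cD,\hat x]=0,\quad [\cD,\bar y]=\hat y,\quad \cD^2\in\C.
\]
\end{Lemma}

\begin{proof}
By the invariance of the form,
\[
2[\gamma(x),\bar y]=\sum(e_i,y)\overline{[x,e_i]}-\sum([x,e_i],y)\bar e_i
=2\,\overline{[x,y]}.
\]
So $\ad\hat x$ is the natural action of $x$ on $E$. Since $\gamma$ and
$\rho$ are equivariant and $\cD$ is invariant, the first three displayed
relations follow. Next,
\[
\Bigl[\sum\bar e_i\gamma(e_i),\bar y\Bigr]
=\sum\bar e_i\,\overline{[e_i,y]}+\gamma(y)=3\gamma(y),
\]
because $\bar e_i$ anticommutes with $\overline{[e_i,y]}$. Hence
$[\cD,\bar y]=\hat y$. Finally, $\ad\cD^2=(\ad\cD)^2$ kills the generators
$\bar y$ and $\hat y$ of $E$, so $\cD^2$ is a scalar.
\end{proof}

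The following theorem is not needed for the proof of the Main Theorem.

\begin{Theorem}\label{sharp}
The Lie superalgebra $\fg=\fd(\fs,L)$ satisfies the hypotheses of the Main
Theorem. If $\dim\fs$ is even, it lies in no superalgebra of types
$1)$--$4)$. If $\dim\fs$ is odd, it lies in $\fq(V)$, but in no
superalgebra of types $1\fq)$, $3\fq)$, $4\fq)$.
\end{Theorem}

\begin{proof}
Since $\langle\fg\rangle=E$, the superalgebra $\fg$ is irreducible and its
center is $\C$. By Lemma~\ref{rel}, the image of $\bar\fs\oplus\hat\fs$ is
a minimal ideal of $\fg/\C$. It is not simple, as it has the ideal
$\bar\fs$. So neither $\fg$ nor $\fg/\C$ is almost simple. By (S2) and
(S3), $E=\End(V)$ for $\dim\fs$ even, and $E=C(J)$ for $\dim\fs$ odd.

In types $4)$ and $4\fq)$, the bracket of two odd elements is a scalar,
whereas $[\cD,\bar y]=\hat y$. A superalgebra of any of the remaining
types normalizes an associative subalgebra $A\subset E$ with
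$\C\neq A\neq E$, namely $\End(V_1)$, $C(J_1)$ or $\Lambda(n)$. So it
suffices to show that if $\fg$ normalizes $A\subset E$ and $A\neq\C$, then
$A=E$.

The operators $\ad\bar e_i$ anticommute and have square zero, so they have
a common kernel in $A/\C$. That is, $[\bar\fs,a]\subset\C$ for some
homogeneous non-scalar $a\in A$. On ordered monomials in the $\bar e_j$,
the operator $\ad\bar e_i$ acts as the $i$th partial derivative. Hence
$a\in\bar\fs$ or $a\in\End(L)$.

In the second case, consider $S=A\cap\End(L)$, which is normalized by the
irreducible Lie algebra $\rho(\fs)$. As $\rho(\fs)$ has no odd part, the
center of $S$ is $\C$ by Lemma~\ref{grass}. So $S$ is simple by
Lemma~\ref{primary}. The $S$-bimodule $A\cap(\bar\fs\otimes S)$ contains
$[\cD,a]=\sum\bar e_i[\rho(e_i),a]$, which is nonzero by Schur's lemma. By
\eqref{bimod}, it contains a nonzero element of $\bar\fs$.

Thus $A\cap\bar\fs\neq0$ in both cases. Since $\bar\fs$ is an irreducible
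$\hat\fs$-module, $A$ contains $\bar\fs$ and $\hat\fs=[\cD,\bar\fs]$.
Hence $A=E$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{A minimal ideal that generates everything}\label{setup}
In Lemmas~\ref{heis}--\ref{ident} we assume the following. The Lie
superalgebra $\fg$ is irreducible and contains $\C$; the ideal $\fm$ is
minimal among the ideals of $\fg$ that properly contain $\C$; and
$\langle\fm\rangle=E$, where $E=\langle\fg\rangle$. Then $\fm$ is
irreducible, and by (S1)
\begin{equation}\label{schur}
\text{an element of $E$ that supercommutes with $\fm$ is a scalar.}
\end{equation}
By minimality, either $[\fm,\fm]\subset\C$ or $\fm=[\fm,\fm]+\C$. In the
second case,
\begin{equation}\label{faith}
x\in\fg\ \text{ and }\ [x,\fm]\subset\C\quad\text{imply}\quad x\in\C,
\end{equation}
since such an $x$ supercommutes with $[\fm,\fm]$. We will also use the
Jacobi identity in the form
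\begin{equation}\label{jac}
[[d,u],v]=\pm[u,[d,v]]\quad\text{whenever }[u,v]\in\C.
\end{equation}

\begin{Lemma}\label{heis}
If $[\fm,\fm]\subset\C$, then $\fm=\fhei(0|r)$ for some $r\geq1$, and
$\fg\subset\fhei(0|r)\rtimes\fo(r)$. Here $r$ is even if and only if
$E=\End(V)$.
\end{Lemma}

\begin{proof}
By \eqref{trace}, $\fm_\ev$ is central in $\fm$. So \eqref{schur} shows
that $\fm_\ev=\C$ and that the bracket is a non-degenerate form on
$W=\fm_\od$. By (S3), $E=\Cl(W)$, and the parity of $r=\dim W$ is as
stated. For $X\in\fg$, the restriction of $\ad X$ to $W$ is an element of
$\fo(W)$ if $X$ is even, and a linear functional if $X$ is odd. In both
cases it agrees with $\ad Y$ for some $Y\in\fhei(0|r)\rtimes\fo(r)$. Then
$X-Y\in\C$ by \eqref{schur}.
\end{proof}

\begin{Lemma}\label{core}
Let $\fm=[\fm,\fm]+\C$, and let $\fm/\C$ be non-simple. Then
$\fm_\ev=\C\oplus\fs$, where the traceless part $\fs$ is a simple Lie
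algebra, and the bracket on $W=\fm_\od$ is a non-degenerate form with
values in $\C$.
\end{Lemma}

\begin{proof}
Let $\fn$ be maximal among the proper ideals of $\fm$ that contain $\C$.
Then $\fm/\fn$ is simple and $\fn\neq\C$.

\emph{Step 1: $\fn$ is nilpotent and $\fg_\ev$-invariant, and
$\fm=\fn+[\fg_\od,\fn]$.}
Let $\fii\supset\C$ be any proper ideal of $\fm$. Its lower central series
satisfies $[\fg,\fii^{k+1}]\subset\fii^k$. So the stable term of the
series is an ideal of $\fg$, and lies in $\C$ by the minimality of $\fm$.
Thus $\fii$ is nilpotent. Its image in the simple superalgebra $\fm/\fn$
is therefore zero, that is, $\fii\subset\fn$.

So $\fn$ is nilpotent and is the largest proper ideal containing $\C$.
Hence it is preserved by the automorphisms $\exp(\tau\ad x)$, where
$x\in\fg_\ev$ and $\tau\in\C$, and so by $\ad\fg_\ev$. As $\fn$ is not an
ideal of $\fg$, the ideal $\fn+[\fg,\fn]$ of $\fm$ is larger than $\fn$,
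and equals $\fm$.

\emph{Step 2: the center $\fz$ of $\fn$ is $\C$.}
Let $d\in\fg_\od$, $u\in\fn$ and $v\in\fz$. One of $u$ and $[d,u]$ is
even, so $\tr[[d,u],v]=0$ by \eqref{jac} and \eqref{trace}. By Step 1, all
elements of $[\fm,\fz]$ are traceless. Now $\fz$ is an ideal of $\fm$.
Apply headings 2) and 4) of Lemma~\ref{primary} to the irreducible Lie
superalgebra $\fm$ and the supercommutative algebra $\langle\fz\rangle$.
We get $[\fm,\fz]=0$, so $\fz=\C$ by \eqref{schur}.

\emph{Step 3: $\fm_\od\subset\fn$.}
Set $\fa=\{v\in\fn\mid[v,\fn]\subset\C\}$. This is a $\fg_\ev$-invariant
ideal of $\fm$, and $\fa\neq\C$ because $\fn/\C$ is nonzero and nilpotent.
By \eqref{trace} and Step 2, $\fa_\ev=\C$. Therefore
$[\fm_\od,\fa]\subset\C$. So the ideal
$\{x\in\fm\mid[x,\fa]\subset\C\}$ contains both $\fn$ and $\fm_\od$. It is
proper by \eqref{faith}, so it equals $\fn$.

\emph{Step 4: $\fn_\ev=\C$.}
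The supercentralizer $\fk$ of $\fa$ in $\fm$ is $\fg_\ev$-invariant. It
lies in $\fn$ by the argument of Step 3, and contains $\fn_\ev$ by
\eqref{trace}. We show that it is $\fg_\od$-invariant as well; then
$\fk=\C$ by the minimality of $\fm$.

Take $d\in\fg_\od$, $u\in\fk$ and $v\in\fa_\od$, and set $q=[d,v]$, an
even element. We must show that the element
\[
y=[[d,u],v]=\pm[q,u]
\]
of $\fa$ vanishes. If $u$ is even, then $y\in\fa_\ev=\C$, and $y=0$ by
\eqref{trace}. Let $u$ be odd. For any $u'\in\fn$, formula \eqref{jac}
gives $[q,u']=\pm[v,[d,u']]\in\fa$, so $[u,[q,u']]=0$. Therefore
\[
\pm[y,u']=[[q,u],u']=[q,[u,u']].
\]
The left-hand side is a scalar and the right-hand side is traceless. So
$y$ is an odd element of $\fz=\C$, and $y=0$.

By Steps 3 and 4, $\fn=\C\oplus W$, and $\fs\cong\fm/\fn$ is a simple Lie
algebra. The form on $W$ is non-degenerate by Step 2.
\end{proof}

\begin{Lemma}\label{ident}
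Under the hypotheses of Lemma~$\ref{core}$, $\fg=\fd(\fs,L)$ for some $L$.
Here $\dim\fs$ is even if and only if $E=\End(V)$.
\end{Lemma}

\begin{proof}
The symmetric form $\tr[\cdot,\cdot]$ on $\fg_\od$ is $\fg_\ev$-invariant
by \eqref{trace}, and is non-degenerate on $W$. So $\fg_\od=W\oplus U$,
where $U$ is the orthogonal complement of $W$. We have $[U,W]\subset\fs$
and $[\fs,U]\subset U\cap W=0$. Also $U\neq0$, since $\C\oplus W$ is not
an ideal of $\fg$.

Take a nonzero $d\in U$. The $\fs$-module map $\ad d\colon W\to\fs$ is
nonzero by \eqref{schur}, hence onto. If $u$ is in its kernel, then
$[u,\fs]=[u,[d,W]]=0$ by \eqref{jac}, so $u=0$ by \eqref{faith}. Thus the
map is an isomorphism; denote the preimage of $x\in\fs$ by $\bar x$. Then
$[x,\bar y]=\overline{[x,y]}$, and $(x,y)=[\bar x,\bar y]$ is a
non-degenerate invariant symmetric form on $\fs$.

By Schur's lemma and \eqref{schur}, $U=\C d$. Let $X\in\fg_\ev$. All
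derivations of $\fs$ are inner, so after subtracting an element of $\fs$
we may assume that $[X,\fs]=0$. Then $\ad X$ is a scalar on $W$. This
scalar is zero because $\ad X$ lies in $\fo(W)$, and so $X\in\C$. Hence
$\fg=\fm\oplus\C d$.

By (S3) and \eqref{bimod}, $E=\Cl(W)\otimes E'$ with $E'$ simple. Define
$\gamma(x)\in\Cl(W)$ as in sec.~\ref{dirac}. By Lemma~\ref{rel}, the
element $\rho(x)=x-\gamma(x)$ commutes with $W$, so it lies in $E'$. Since
$[\gamma(x),\gamma(y)]=\gamma([x,y])$, the map $\rho$ is a homomorphism of
Lie algebras. As $\fm$ generates $E$, the even elements $\rho(x)$ generate
$E'$. Hence $E'=\End(L)$ for an even irreducible $\fs$-module $L$, and
$x=\hat x$.

Finally, by Lemma~\ref{rel} the odd element $d-\cD$ supercommutes with
$\fm$, so $d=\cD$. The assertion on $\dim\fs$ follows from (S2) and (S3).
\end{proof}

\subsection{Summing up}
Let $\fg$ be as in the Main Theorem, and let $E=\langle\fg\rangle$. In
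$2^\circ$ we have $E=C(J)$ by (S1) and a count of dimensions. In $1^\circ$
we may assume that $E=\End(V)$. Indeed, otherwise $E=C(J)$ for some $J$,
and the decomposition $\End(V)=C(J)\otimes\langle J\rangle$ places $\fg$
in $\fq(V)\odot\fq(1)$. (Heading $2^\circ$ says more in this case.)

Set $\tilde\fg=\fg+\C$; since $\dim V>1$, this is larger than $\C$. Choose
$\fm$ minimal among the ideals of $\tilde\fg$ that properly contain $\C$.
The subalgebra $A=\langle\fm\rangle$ of $E$ is normalized by $\fg$ and
differs from $\C$. In $3^\circ$ we have $A^*=A$, because
$\fm=\C+(\fm\cap\fg)$.

1) \emph{$A$ is not simple.} By Lemma~\ref{primary}, its supercenter $B$
is larger than $\C$. It is normalized by $\fg$, lies in $E$, and satisfies
$B^*=B$ in $3^\circ$. Lemma~\ref{grass} gives type $3)$, $3\fq)$ or
$3\omega)$, respectively.

2) \emph{$A$ is simple and $A\neq E$.} Lemma~\ref{tensor} gives type $1)$
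or $2)$ in $1^\circ$, type $1\fq)$ in $2^\circ$, and type $1\omega)$ in
$3^\circ$.

3) \emph{$A=E$.} Then sec.~\ref{setup} applies to $\tilde\fg$. If
$\fm=[\fm,\fm]+\C$ and $\fm/\C$ were simple, \eqref{faith} would embed
$\tilde\fg/\C\cong\fg/(\fg\cap\C)$ in $\fder(\fm/\C)$. This quotient would
be almost simple, contrary to the hypothesis. So Lemma~\ref{heis} or
Lemma~\ref{ident} applies. In both cases
$1\in[\tilde\fg,\tilde\fg]\subset\fg$. Hence $\fg=\tilde\fg$, and $\fg$
preserves no form, so this case does not occur in $3^\circ$. In $1^\circ$
and $2^\circ$, the two lemmas give type $4)$ or $4\fq)$, or else
$\fg=\fd(\fs,L)$ with $\dim\fs$ of the stated parity.

The Main Theorem is proved. \qed

\end{document}
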